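\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sd}{\mathcal S_d}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof for the speed of Newton's method]
{A short proof of the near-quadratic bound for Newton's method for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilarev, Aspenberg and Schleicher proved that if the $d$ roots of a polynomial are independent and uniformly distributed in the unit disk, then with probability at least $1-2/d$ Newton's method finds them all with precision $\eps$ in $O(d^2\log^4d+d\log|\log\eps|)$ iterations, starting from $d$ points of a universal set of size $3.33\,d\log^2d\,(1+o(1))$. We give a short proof that uses only classical function theory and the simple connectivity of immediate basins. Its main step is to measure area with the weight $(\sum_j|z-\alpha_j|^{-1})^2$, where the $\alpha_j$ are the roots. No equidistribution of the roots is needed: the bound holds for every polynomial whose roots lie in the unit disk and are at least $d^{-2}$ apart.
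\end{abstract}

\maketitle

\section{Introduction}

Newton's method looks for the roots of a polynomial $p$ by iterating the map $N_p(z)=z-p(z)/p'(z)$. Its behavior close to a simple root is classical. To find all roots without knowing their approximate positions, one must decide where to start and bound the time that the orbits need to arrive.

For polynomials of degree $d$ with all roots in the unit disk $\D$, Hubbard, Schleicher and Sutherland \cite{HSS} constructed about $1.11\,d\log^2d$ starting points that always find all roots. Bollob\'as, Lackmann and Schleicher \cite{BLS} gave a smaller random set. Schleicher bounded the number of iterations in \cite{S1,S2}. For roots at mutual distance at least $d^{-k}$, the bound in \cite{S2} for precision $\eps$ is $O(d^3\log^3d+d\log|\log\eps|)$, with a constant depending on $k$. For random roots, Bilarev, Aspenberg and Schleicher \cite{BAS} lowered the exponent of $d$ from $3$ to $2$. The purpose of this paper is to give a simpler proof of their result.

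\begin{theorem}[Near-Quadratic Bound for Random Roots \cite{BAS}]\label{thm:main}
There are a universal constant $C$ and, for each degree $d\ge2$, an explicit set $\Sd\subset\C$ of at most $3.33\,d\log^2d\,(1+o(1))$ points such that the following holds. Let $p(z)=\prod_{j=1}^d(z-\alpha_j)$, where the $\alpha_j$ are independent and uniformly distributed in $\D$. With probability at least $1-2/d$, there are $d$ points of $\Sd$ whose Newton orbits converge to the $d$ roots and, for every $\eps\in(0,1/e]$, get $\eps$-close to them after a total of at most
\[
C\left(d^2\log^4d+d\log|\log\eps|\right)
\]
iterations.
\end{theorem}

The restriction on $\eps$ only keeps the last term nonnegative. For larger $\eps$, the bound for $\eps=1/e$ applies.

\begin{remark}[What Is Simplified]
The proof in \cite{BAS} has three layers. From \cite{HSS} it takes estimates for the moduli of channels and a grid that meets them. From \cite{S2} it takes a criterion that keeps orbits in a fixed disk, and estimates for the area and overlap of thickened geodesics. It then proves an equidistribution bound for the roots in all disks, deduces bounds for the Newton step on dyadic scales, and treats far, intermediate and near orbit points separately.

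We use none of these results, because of two changes. First, we measure area with a weight adapted to the Newton step. One integral then replaces the equidistribution bound, the dyadic scales and the three cases. Second, we estimate only the hyperbolic distance from a starting point to its root, and never ask where its orbit goes. A starting point therefore only has to be near one auxiliary path, and the Koebe $1/4$-theorem supplies such a point. Our grid has slightly fewer points than that of \cite{BAS} and lies further from the origin. The resulting estimate, Theorem~\ref{thm:separated}, is deterministic and stronger than Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}[What Is Borrowed]
The Blaschke model with its fixed point formula, the estimate \eqref{eq:inward}, and the use of about $\log d$ concentric rings of starting points come from \cite{HSS}. Curves on which the Newton step has hyperbolic size at most about $\log d$ appear in \cite{S1}. The principle that such steps consume area, for which all roots compete, is Schleicher's \cite{S2}. Lemmas~\ref{lem:separation}--\ref{lem:convergence} are standard estimates, variants of which are used in \cite{BAS,S2}. In a different setting, Burr and Krahmer \cite{BK} count the steps of a real subdivision algorithm by integrating the sum of reciprocal distances to the roots. Whatever we need from these papers is proved below.
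\end{remark}

\section{Good starting points}\label{sec:start}

Let $p$ have degree $d\ge2$ and simple roots $\alpha_1,\dots,\alpha_d\in\D$. Then $N=N_p$ is a rational map of degree $d$ that fixes $\infty$. Its finite fixed points are the roots, and $N'$ vanishes at each of them. The \emph{immediate basin} $U$ of a root $\alpha$ is the component containing $\alpha$ of the open set of points whose orbits converge to $\alpha$. Different roots have disjoint immediate basins, and $N\colon U\to U$ is proper. We write $D_r(x)$ for the open Euclidean disk with radius $r$ and center $x$.

Apart from basic complex analysis, including the Schwarz--Pick lemma, we use two known results.
\begin{itemize}
\item \emph{Przytycki's theorem} \cite{Pr} (see also \cite{BFJK}): for the Newton map of a polynomial, the immediate basin of every root is simply connected.
\item \emph{Koebe's theorems} \cite[Section~1.3]{Po}: if $f\colon\D\to\C$ is holomorphic and injective, then $f(\D)\supset D_{|f'(0)|/4}(f(0))$, and $|f(w)-f(0)|\le|f'(0)|\,|w|/(1-|w|)^2$ for all $w\in\D$.
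\end{itemize}

Let $\psi\colon\D\to U$ be a Riemann map with $\psi(0)=\alpha$. Then $B=\psi^{-1}\circ N\circ\psi$ is a proper self-map of $\D$, hence a finite Blaschke product, of some degree $m\le d$. Since $B(0)=B'(0)=0$, we have $m\ge2$ and
\begin{equation}\label{eq:square}
|B(w)|\le|w|^2\qquad(w\in\D).
\end{equation}
Let $\rho_U$ be the density of the hyperbolic metric of $U$ and $d_U$ the hyperbolic distance, normalized so that $|w|=\tanh(d_\D(0,w)/2)$. The $1/4$-theorem and the Schwarz--Pick lemma give, respectively,
\begin{gather}
\rho_U(x)\ge\frac1{2\dist(x,\partial U)},\label{eq:koebe}\\
d_U(x,y)<\log3\quad\text{if } D_{2r}(x)\subset U \text{ and } y\in D_r(x).\label{eq:half}
\end{gather}
Throughout the paper we put
\[
s=\left\lfloor\tfrac23\log d\right\rfloor+1,\qquad\tau=\tfrac32s.
\]
Thus $\tau>\log d$, $\tau\ge3/2>\log3$, and $\tau=O(\log d)$.

\begin{definition}[Polygonal Grid of Starting Points]\label{def:grid}
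Let $h=6/(ds)$. For $k=1,\dots,s$, let $P_k$ be the regular polygon with $7ds$ edges that is circumscribed about the circle $|z|=r_k:=13-(2k-1)h$ and has a vertex on the positive real axis. Let $\Sd$ be the set of vertices of $P_1,\dots,P_s$.
\end{definition}

We have $|\Sd|=7ds^2=\frac{28}9d\log^2d\,(1+o(1))$, and $28/9<3.33$. We will construct a path in each immediate basin and then show that it passes near a point of $\Sd$.

\begin{lemma}[Invariant Path]\label{lem:path}
There is a piecewise smooth path $\Gamma\colon[0,\infty)\to U$ with $|\Gamma(0)|=13$ and $\lim_{t\to\infty}\Gamma(t)=\alpha$ such that, for all $t\ge0$, we have $|\Gamma(t)|\le13$ and $\Gamma(t+1)=N(\Gamma(t))$, and $\Gamma|_{[t,t+1]}$ has hyperbolic length at most $\tau$.
\end{lemma}

\begin{proof}
Write $B(w)=wg(w)$. The Blaschke product $g$ has degree $m-1\ge1$, so $wg'(w)/g(w)>0$ on $\partial\D$, and the equation $g(\xi)=1$ has $m-1$ distinct solutions, all on $\partial\D$. These are the fixed points of $B$ in $\C\setminus\{0\}$, and they satisfy $B'(\xi)=1+\xi g'(\xi)>1$. By reflection, $B$ has a multiple pole at $\infty$. Hence the residues of $1/(w-B(w))$ in $\C$ add up to zero, that is,
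\[
\sum_\xi\frac1{B'(\xi)-1}=1.
\]
So one of these points $\xi$ has $\lambda:=B'(\xi)\le m\le d$. For $w=(1-u)\xi$ with $u\downarrow0$, we have $B(w)=(1-\lambda u+O(u^2))\xi$, and thus $d_\D(w,B(w))\to\log\lambda<\tau$. Therefore $z_u=\psi((1-u)\xi)$ satisfies $d_U(z_u,N(z_u))<\tau$ for all small $u$.

We claim that $z_u\to\infty$. Otherwise $z_u$ accumulates at a finite point $\zeta\in\partial U$. By \eqref{eq:koebe}, the function $\log|x-\zeta|$ is $2$-Lipschitz with respect to $d_U$, so $|N(z_u)-\zeta|\le e^{2\tau}|z_u-\zeta|$. It follows that $N(\zeta)=\zeta$, so $\zeta$ is a root. But each root is interior to its own immediate basin and so cannot lie on $\partial U$.

Now fix a small $u$ with $|z_u|>13$. Let $\Gamma|_{[0,1]}$ be the hyperbolic geodesic from $z_u$ to $N(z_u)$, and extend it by $\Gamma(t+1)=N(\Gamma(t))$. By the Schwarz--Pick lemma, the hyperbolic speed at time $t+1$ is at most that at time $t$, so every $\Gamma|_{[t,t+1]}$ has length at most $\tau$. By \eqref{eq:square}, $\Gamma(t)\to\alpha$. Hence there is a last time at which $|\Gamma(t)|=13$. Discard the path before this time, and shift the parameter to start at $0$.
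\end{proof}

\begin{theorem}[A Starting Point near the Path]\label{thm:grid}
For $\Gamma$ as in Lemma~\ref{lem:path}, there is a point $z\in\Sd\cap U$ with $d_U(z,\Gamma(0))\le\tau+4$.
\end{theorem}

\begin{proof}
Let $\gamma=\Gamma|_{[0,1]}$ and $z_0=\Gamma(0)$. The numbers $1/(z_0-\alpha_j)$ lie in the disk $\{1/(z_0-c):c\in\D\}$. By convexity so does their mean, and hence $p'(z_0)/p(z_0)=d/(z_0-c)$ for some $c\in\D$. Thus
\begin{equation}\label{eq:inward}
|\Gamma(1)|=\left|z_0-\frac{z_0-c}d\right|<13-\frac{12}d=13-2sh.
\end{equation}
So $\gamma$ crosses each of the $s$ disjoint annuli $A_k=\{r_k-h<|z|<r_k+h\}$. Since $\tan x\le1.02\,x$ for $0\le x\le\pi/14$, an edge of $P_k$ has half-length
\[
r_k\tan\frac\pi{7ds}\le\frac{13\cdot1.02\,\pi}{7ds}<h.
\]
Its midpoint has modulus $r_k$, so the closed disk with this edge as a diameter lies in $A_k$.

Suppose that no point of $\Sd\cap U$ is within hyperbolic distance $4$ of $\gamma$. Fix $k$, choose an edge $[a,b]$ of $P_k$ that meets $\gamma$, and put $M(z)=(z-a)/(z-b)$. For $x$ on $\gamma$, let $\psi_x\colon\D\to U$ be a Riemann map with $\psi_x(0)=x$, so that $|\psi_x'(0)|=2/\rho_U(x)$. Put $q=\tanh2>0.96$. By our assumption, the injective map $M\circ\psi_x$ omits $0$ and $\infty$ on $D_q(0)$. The $1/4$-theorem gives $|M(x)|\ge\frac q4|M'(x)\psi_x'(0)|$, that is,
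\[
\rho_U(x)\ge\frac q2\left|\frac{M'(x)}{M(x)}\right|.
\]
So the hyperbolic length of any piece of $\gamma$ is at least $q/2$ times the total variation of $\arg M$ along it.

Away from $a$ and $b$, the function $M$ is negative on $[a,b]$ and purely imaginary on the circle with diameter $[a,b]$. The path $\gamma$ starts and ends outside this circle, so it has a piece in the enclosed disk that runs from the circle to $[a,b]$ and back to the circle. Along this piece $\arg M$ has total variation at least $\pi/2+\pi/2$. Hence $\gamma$ has hyperbolic length at least $q\pi/2>3/2$ within $A_k$. Summing over $k$, its length exceeds $3s/2=\tau$, a contradiction.

Thus some $z\in\Sd\cap U$ is within distance $4$ of $\gamma$, and hence within distance $\tau+4$ of $\Gamma(0)$.
\end{proof}

\section{Separated and random roots}

It remains to show that the paths are not too long. More precisely, the number of iterations is controlled by the hyperbolic distance from the starting point to the root, and we will bound the sum of these $d$ distances by a packing argument. Put
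\[
\sigma(z)=\sum_{j=1}^d\frac1{|z-\alpha_j|},
\]
and call $\iint_E\sigma^2\,dA$ the \emph{mass} of a set $E$, where $dA$ is Euclidean area. Every step along an invariant path provides a disk whose mass is at least a constant times $\tau^{-2}$, wherever the roots are. If we take one such disk for every $4\tau$ units of distance from the root, the disks are disjoint. For roots at least $d^{-2}$ apart, the available mass is $O(d^2\log d)$, so the distances add up to $O(\tau^3d^2\log d)$.

\subsection{Separation of the roots}

We call the roots \emph{$\delta$-separated} if $|\alpha_i-\alpha_j|\ge\delta>0$ for all $i\ne j$. Randomness enters only through the following lemma.

\begin{lemma}\label{lem:separation}
Independent, uniformly distributed points $\alpha_1,\dots,\alpha_d\in\D$ are $\delta$-separated with probability at least $1-d^2\delta^2/2$.
\end{lemma}

\begin{proof}
Each of the $\binom d2$ pairs has $|\alpha_i-\alpha_j|<\delta$ with probability at most $\delta^2$.
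\end{proof}

Separation, in turn, is needed only to keep our disks away from the singularities of $\sigma$.

\begin{lemma}\label{lem:small}
If the roots are $\delta$-separated, then the immediate basin of each root $\alpha$ contains $D_{\delta/(3d)}(\alpha)$.
\end{lemma}

\begin{proof}
For $z$ in this disk, $v=(z-\alpha)\sum_{\alpha_j\ne\alpha}(z-\alpha_j)^{-1}$ satisfies $|v|\le(d-1)/(3d-1)<1/3$. Since $N(z)-\alpha=(z-\alpha)v/(1+v)$, we get $|N(z)-\alpha|\le|z-\alpha|/2$.
\end{proof}

\subsection{Proof of the main theorem}

In the next two lemmas, $\alpha$, $U$, $\psi$, $B$ and $\Gamma$ are as in Section~\ref{sec:start}.

\begin{lemma}[Distance Bounds the Number of Iterations]\label{lem:convergence}
Let $z\in U$ and $0<\eps\le1$. Then $|N^{\circ n}(z)-\alpha|<\eps$ for all
\[
n\ge2\,d_U(\alpha,z)+\log_2\log(16/\eps).
\]
\end{lemma}

\begin{proof}
Let $\ell=d_U(\alpha,z)$ and $w=\psi^{-1}(z)$. Then $|w|=\tanh(\ell/2)\le1-e^{-\ell}\le\exp(-e^{-\ell})$. For $n$ as in the statement, \eqref{eq:square} gives
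\[
|B^{\circ n}(w)|\le\exp(-2^ne^{-\ell})\le\eps/16.
\]
Since $U$ omits another root, which is within distance $2$ of $\alpha$, the $1/4$-theorem gives $|\psi'(0)|\le8$. Koebe's growth bound for $\psi$ now yields $|N^{\circ n}(z)-\alpha|\le8(\eps/16)(16/15)^2<\eps$.
\end{proof}

\begin{lemma}[One Disk per Step]\label{lem:disk}
For every point $z=\Gamma(t)\ne\alpha$ there is a Euclidean disk $\Delta\subset U\cap D_{15}(0)$ of mass at least $\pi/(144\tau^2)$ such that $d_U(z,y)<2\tau$ for all $y\in\Delta$.
\end{lemma}

\begin{proof}
Put $r=1/\sigma(z)$. Then $r\le|z-\alpha_j|$ for all $j$, and $r\le14/d\le7$. Moreover,
\[
|N(z)-z|=\Bigl|\sum_j\frac1{z-\alpha_j}\Bigr|^{-1}\ge r,
\]
so $\Gamma|_{[t,t+1]}$ has an initial piece of Euclidean length $r$. This piece has hyperbolic length at most $\tau$, so it contains a point $x$ with $\rho_U(x)\le\tau/r$. By \eqref{eq:koebe}, $D_{r/(2\tau)}(x)\subset U$.

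Let $\Delta=D_{r/(4\tau)}(x)$. It lies in $D_{15}(0)$ because $|x|\le13$ and $r/(4\tau)<2$. For $y\in\Delta$, \eqref{eq:half} gives $d_U(z,y)<\tau+\log3<2\tau$. Also $|y-z|\le2r$, so $|y-\alpha_j|\le3|z-\alpha_j|$ for all $j$, and hence $\sigma(y)\ge1/(3r)$. The mass of $\Delta$ is therefore at least $\pi(r/4\tau)^2/(3r)^2=\pi/(144\tau^2)$.
\end{proof}

\begin{theorem}[Near-Quadratic Bound for Separated Roots]\label{thm:separated}
Let $p$ have degree $d\ge2$ and $\delta$-separated roots $\alpha_1,\dots,\alpha_d\in\D$. Then there are points $z^{(1)},\dots,z^{(d)}\in\Sd$ with the following property. For every $\eps\in(0,1/e]$ there are integers $n_j\ge0$ such that $|N^{\circ n}(z^{(j)})-\alpha_j|<\eps$ for all $n\ge n_j$, and
\[
\sum_{j=1}^dn_j\le C'\left(d^2\log^3d\,\log\frac{2d}\delta+d\log|\log\eps|\right),
\]
where $C'$ is a universal constant.
\end{theorem}

\begin{proof}
For each root $\alpha_j$, let $U_j$ be its immediate basin, $\Gamma_j$ the path from Lemma~\ref{lem:path}, and $z^{(j)}$ the point from Theorem~\ref{thm:grid}. Put $L_j=d_{U_j}(\alpha_j,\Gamma_j(0))$.

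For each integer $k$ with $1\le k\le L_j/(4\tau)$, the path $\Gamma_j$ contains, by continuity, a point at hyperbolic distance exactly $4k\tau$ from $\alpha_j$. At this point Lemma~\ref{lem:disk} gives a disk
\[
\Delta_{j,k}\subset\{y\in U_j:(4k-2)\tau<d_{U_j}(\alpha_j,y)<(4k+2)\tau\}.
\]
We obtain $K=\sum_j\lfloor L_j/(4\tau)\rfloor$ pairwise disjoint disks, each of mass at least $\pi/(144\tau^2)$.

By Lemma~\ref{lem:small} and \eqref{eq:half}, the disk $D_{\delta/(6d)}(\alpha_i)$ lies in $U_i$, within hyperbolic distance $\log3<2\tau$ of $\alpha_i$. It therefore meets none of the $\Delta_{j,k}$. So all $\Delta_{j,k}$ are contained in
\[
\Omega=\{y\in\C:\delta/(6d)\le|y-\alpha_i|\le16\text{ for all }i\}.
\]
By the Cauchy--Schwarz inequality, $\sigma(y)^2\le d\sum_i|y-\alpha_i|^{-2}$. Integrating each term in polar coordinates around $\alpha_i$, we get
\[
\frac{\pi K}{144\tau^2}\le\iint_\Omega\sigma^2\,dA
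\le d^2\int_{\delta/(6d)}^{16}\frac{2\pi\,dr}r=2\pi d^2\log\frac{96d}\delta.
\]
Consequently,
\[
\sum_jL_j\le4\tau(K+d)\le1152\,\tau^3d^2\log\frac{96d}\delta+4\tau d.
\]
Since $d_{U_j}(\alpha_j,z^{(j)})\le L_j+\tau+4$, Lemma~\ref{lem:convergence} allows us to take
\[
n_j=\bigl\lceil2(L_j+\tau+4)+\log_2\log(16/\eps)\bigr\rceil.
\]
Summing over $j$ proves the claim, because $\tau=O(\log d)$, $2d/\delta\ge2$, and $\log(16/\eps)\le4|\log\eps|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sd$ from Definition~\ref{def:grid}. By Lemma~\ref{lem:separation}, the roots are $d^{-2}$-separated with probability at least $1-1/(2d^2)\ge1-2/d$. In that event, apply Theorem~\ref{thm:separated} with $\delta=d^{-2}$.
\end{proof}

\begin{remark}
Separation does not depend on the order of the roots, so the proof also covers the model of indistinguishable roots in \cite{BAS}, which is the quotient of the probability space $\D^d$ by the symmetric group. Taking $\delta=d^{-k}$ with $k\ge2$ lowers the probability of failure to at most $d^{2-2k}/2$, and multiplies the first term of the bound by $O(k)$.
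\end{remark}

\begin{thebibliography}{BFJK}

\bibitem[BFJK]{BFJK}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska,
\emph{Connectivity of Julia sets of Newton maps: a unified approach},
Rev. Mat. Iberoam. \textbf{34} (2018), 1211--1228.

\bibitem[BAS]{BAS}
T.~Bilarev, M.~Aspenberg and D.~Schleicher,
\emph{On the speed of convergence of Newton's method for complex polynomials},
Math. Comp. \textbf{85} (2016), 693--705; arXiv:1202.2475.

\bibitem[BLS]{BLS}
B.~Bollob\'as, M.~Lackmann and D.~Schleicher,
\emph{A small probabilistic universal set of starting points for finding roots of complex polynomials by Newton's method},
Math. Comp. \textbf{82} (2013), 443--457; arXiv:1009.1843.

\bibitem[BK]{BK}
M.~Burr and F.~Krahmer,
\emph{SqFreeEVAL: an (almost) optimal real-root isolation algorithm},
J. Symbolic Comput. \textbf{47} (2012), 153--166; arXiv:1102.5266.

\bibitem[HSS]{HSS}
J.~Hubbard, D.~Schleicher and S.~Sutherland,
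\emph{How to find all roots of complex polynomials by Newton's method},
Invent. Math. \textbf{146} (2001), 1--33.

\bibitem[Po]{Po}
Ch.~Pommerenke,
\emph{Boundary Behaviour of Conformal Maps},
Springer, Berlin, 1992.

\bibitem[Pr]{Pr}
F.~Przytycki,
\emph{Remarks on the simple connectedness of basins of sinks for iterations of rational maps},
Banach Center Publ. \textbf{23} (1989), 229--235.

\bibitem[S1]{S1}
D.~Schleicher,
\emph{On the number of iterations of Newton's method for complex polynomials},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 935--945.

\bibitem[S2]{S2}
D.~Schleicher,
\emph{On the efficient global dynamics of Newton's method for complex polynomials},
Nonlinearity \textbf{36} (2023); arXiv:1108.5773.

\end{thebibliography}

\end{document}
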